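\documentclass[a4paper,oneside,10pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent \textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\hat{\mathbb{E}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{On the Dirichlet problem for fully nonlinear equations and $G$-SDEs in arbitrary open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract}. We prove Wiener's resolutivity theorem for fully nonlinear uniformly elliptic and uniformly parabolic equations. Whenever the comparison principle holds in balls, the upper and lower Perron solutions coincide for all continuous data on the boundary of every bounded open set. The operator need not be convex. As applications, the probabilistic representation by $G$-SDEs holds in every bounded open set, even where quasi-continuity fails, and nondegenerate stochastic differential games with Isaacs' condition have a value in every such set. For the $G$-heat equation, resolutivity fails for upper semicontinuous data unless the equation is linear.

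\section{Introduction}
Peng's $G$-expectation $\E$ is an upper expectation over a non-dominated family of probability measures \cite{Peng,DHP}. It does for fully nonlinear equations what the Wiener measure does for linear ones. For a boundary value problem in a bounded open set $Q$, the expected formula is
\begin{equation}\label{rep}
u(x)=\E\Big[\varphi(X^x_{\tau})-\int_0^{\tau}f(X^x_t)dt\Big],\qquad \tau:=\inf\{t\geq0:X^x_t\notin Q\},
\end{equation}
where $X^x$ solves a stochastic differential equation driven by $G$-Brownian motion ($G$-SDE). Liu, Peng and Wang \cite{LPW} showed that \eqref{rep} solves the Dirichlet problem for the associated Bellman equation if $X^x$ is nondegenerate and $Q$ satisfies the exterior ball condition. Their proof rests on the quasi-continuity of $\tau$, a property studied also by Song \cite{Song} and Liu \cite{Liu}.

In the linear theory no assumption on $Q$ is needed. Wiener \cite{Wi} proved that continuous data $\varphi$ on the boundary of any bounded open set are \emph{resolutive}. This means that the infimum of the superharmonic functions lying above $\varphi$ on $\partial Q$ equals the supremum of the subharmonic functions lying below $\varphi$. So the Dirichlet problem always has one distinguished solution, even when the data cannot be attained at every point, and this solution is the Brownian expectation of the data. Brelot \cite{Br} extended the theorem to Borel data, and both results hold for the heat equation \cite{Doob}.

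Among nonlinear equations, resolutivity was proved for those of $p$-Laplace type by Kilpel\"ainen \cite{Kil}, and only recently for the $p$-parabolic equation by Avelin and Parviainen \cite{AP}. These equations are in divergence form. For fully nonlinear equations, the existence and uniqueness theorems that we know impose a condition on the boundary, such as an exterior cone \cite{CKLS} or smoothness \cite{BR}. The same is true of the representations by control problems and games \cite{LM,BN,Kr2}. Lee and Lee \cite{LL} study the regularity of individual boundary points of general sets. To our knowledge, resolutivity has not been established even for Pucci's equation.

The aim of this paper is to prove Wiener's theorem for
\begin{equation}\label{pde}
F(x,u,Du,D^2u)=0,
\end{equation}
where $F$ is uniformly elliptic or uniformly parabolic. Our main result, Theorem \ref{main}, says the following.
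\begin{quote}
\emph{If the comparison principle for \eqref{pde} holds in balls, then every continuous function on the boundary of every bounded open set is resolutive.}
\end{quote}
The hypothesis is also necessary. It holds for all such Bellman and Isaacs operators with Lipschitz coefficients.

There are neither harmonic measures nor Sobolev boundary values to work with here. Nor can we discard the points where the data are not attained, since a controlled diffusion may hit even a single point. Our proof does not estimate the size of this exceptional set. Suppose that the two Perron solutions differ by $\delta>0$ in the supremum norm. From the weak Harnack inequality we deduce that the boundary points where the upper solution overshoots the data by $\delta$, and those where the lower solution undershoots them by $\delta$, lie in two \emph{disjoint} compact sets. Near each of these sets a one-sided comparison is available, and the two comparisons together give a contradiction.

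As a first application, \eqref{rep} is the solution of the Dirichlet problem in every bounded open subset of space or of space-time (Theorem \ref{Grep}). The method of \cite{LPW} cannot give this, because the random variable in \eqref{rep} need not be quasi-continuous (Example \ref{ex}). As a second application, stochastic differential games stopped at the exit from an arbitrary bounded open set have a value (Theorem \ref{game}). Finally, we show that Brelot's theorem does not survive the passage to nonlinear expectations. For every nonlinear $G$-heat equation in one space dimension there are upper semicontinuous data that are not resolutive (Theorem \ref{counter}).

The plan is as follows. Section 2 contains the setting and three lemmas on viscosity solutions. Resolutivity is proved in Section 3, and the probabilistic representations in Section 4. Section 5 gives the counterexample. The Appendix treats an auxiliary obstacle problem.

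\section{Preliminaries}
Throughout, $\cO\subset\R^N$ is a bounded open set and $Q$ is an arbitrary nonempty open set with $\overline Q\subset\cO$. We write $U(y,r)$ for an open ball and $\mathbb S(N)$ for the symmetric $N\times N$ matrices. For $0<\lambda\leq\Lambda$, let $\mathcal M^+(A)$ and $\mathcal M^-(A)$ be the maximum and the minimum of $\langle a,A\rangle$ over $\lambda I\leq a\leq\Lambda I$.

The operator $F(x,r,p,A)$ is continuous on $\overline\cO\times\R\times\R^N\times\mathbb S(N)$ and nonincreasing in $r$. It satisfies one of the following two conditions.
\begin{description}
\item[(E)] $\mathcal M^-(A')-\Lambda|p'|\leq F(x,r,p+p',A+A')-F(x,r,p,A)\leq\mathcal M^+(A')+\Lambda|p'|$.
\item[(P)] $x=(t,y)\in\R\times\R^{N-1}$ and $F=\partial_tu+F_0(x,u,D_yu,D^2_yu)$, where $F_0$ satisfies the inequalities in (E) in dimension $N-1$.
\end{description}
Differential inequalities are meant in the viscosity sense \cite{CIL}. For an upper semicontinuous $u$, we say that $F[u]\geq c$ at $x$ if $F(x,u(x),D\psi(x),D^2\psi(x))\geq c$ whenever $\psi\in C^2$ and $u-\psi$ has a local maximum at $x$. The inequality $F[v]\leq c$ for a lower semicontinuous $v$ is defined symmetrically. Subsolutions satisfy $F[u]\geq0$ and supersolutions satisfy $F[v]\leq0$. We always assume comparison in balls.
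\begin{description}
\item[(C)] Let $U$ be a ball with $\overline U\subset\cO$. Let $u$ be a subsolution and $v$ a supersolution in $U$, both semicontinuous on $\overline U$. If $u\leq v$ on $\partial U$, then $u\leq v$ in $U$.
\end{description}

\begin{lemma}\label{q}
There is a smooth function $q\leq0$ on $\overline\cO$ such that
\[
F(x,r,p+sDq(x),A+sD^2q(x))\geq F(x,r,p,A)+s\qquad\text{for all }s\geq0.
\]
In particular, $F[u+sq]\geq s$ at every point where $F[u]\geq0$.
\end{lemma}
\begin{proof}
Take $q=C_1e^{\mu x_1}-C_2$ in case (E) and $q=t-C_2$ in case (P), with $\mu,C_1,C_2$ large in this order. The last assertion also uses the monotonicity of $F$ in $r$.
\end{proof}

\begin{lemma}\label{nomax}
Let $u$ be upper and $v$ lower semicontinuous near $y\in\cO$, and let $\theta,\kappa>0$. Suppose that, for $x$ near $y$,
\[
F[u]\geq\theta\ \text{ at }x\ \text{ if }u(x)>u(y)-\kappa,\qquad F[v]\leq0\ \text{ at }x\ \text{ if }v(x)<v(y)+\kappa.
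\]
Then $u-v$ does not have a positive local maximum at $y$.
\end{lemma}
\begin{proof}
Suppose that it has one, with value $m>0$. Put
\[
\psi:=u(y)-\kappa/2+s(q-q(y)),\qquad\psi':=v(y)+\kappa/2-s(q-q(y)).
\]
For $s$ large, $F[\psi]\geq\theta$ and $F[\psi']\leq0$ near $y$. Hence $F[u\vee\psi]\geq\theta$ and $F[v\wedge\psi']\leq0$ in a whole ball $U(y,2r)$. By semicontinuity, $\psi-v$, $u-\psi'$ and $\psi-\psi'$ are less than $m$ near $y$. So we may also assume that $u\vee\psi-v\wedge\psi'\leq m$ in this ball.

Since $F$ is Lipschitz in $(p,A)$ and nonincreasing in the unknown, the function $u\vee\psi-m+\eps(r^2-|x-y|^2)$ is a subsolution for small $\eps>0$. It lies below $v\wedge\psi'$ on $\partial U(y,r)$ and strictly above it at $y$. This contradicts (C).
\end{proof}

Applied to $u+\theta q$, the lemma gives comparison in any open set $D\subset\cO$: a subsolution $u$ and a supersolution $v$ with $\limsup(u-v)\leq0$ at each point of $\partial D$ satisfy $u\leq v$ in $D$.

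We shall use the weak Harnack inequality of Krylov and Safonov in the following form; see \cite{CC,KS} for case (E) and \cite{Wang,KST} for case (P). There are constants $C,\eps_0>0$ and, for each $y$ and small $r$, sets $N'_r,N''_r\subset N_r$ with the following properties. The sets $N_r$ and $N_r'$ are neighborhoods of $y$ that shrink to $y$, the set $N_r''$ has positive measure, and
\begin{equation}\label{wh}
\Big(\frac1{|N''_r|}\int_{N_r''}w^{\eps_0}dx\Big)^{1/\eps_0}\leq C\Big(\inf_{N'_r}w+Lr^2\Big)
\end{equation}
for every $L\geq0$ and every continuous $w\geq0$ with $\mathcal M^-(D^2w)-\Lambda|Dw|\leq L$ in $N_r$. In case (E) the three sets are balls. In case (P) they are cylinders, the inequality for $w$ reads $\partial_tw+\mathcal M^-(D_y^2w)-\Lambda|D_yw|\leq L$, and $N''_r$ is later in time than $N'_r$.

Recall the half-relaxed limits of Barles and Perthame \cite{BP},
\[
{\limsup}^*u_k(y):=\limsup_{k\to\infty,\,x\to y}u_k(x),\qquad{\liminf}_*v_k(y):=\liminf_{k\to\infty,\,x\to y}v_k(x).
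\]
The next result is a version, for two sequences, of Hartogs' lemma on subharmonic functions.

\begin{lemma}\label{hartogs}
Let $u_k,v_k$ be uniformly bounded continuous functions in an open set $D\subset\cO$, with $F[u_k]\geq-L$ and $F[v_k]\leq L$. If $u_k\to u$ and $v_k\to v$ pointwise in $D$, then
\[
{\limsup}^*u_k-{\liminf}_*v_k\leq\sup_D(u-v)\qquad\text{in }D.
\]
In particular, if $u_k=v_k$, the convergence is locally uniform.
\end{lemma}
\begin{proof}
Fix $y\in D$ and $\kappa>0$. Let $m:={\limsup}^*u_k(y)$ and $m':={\liminf}_*v_k(y)$. For $r$ small and $k$ large, the functions $m+\kappa-u_k$ and $v_k-m'+\kappa$ are nonnegative in $N_r\subset D$. They satisfy the hypothesis of \eqref{wh} with a constant $L'$ independent of $k$ and $r$. We take $r$ so small that $L'r^2\leq\kappa$.

For each of the two sequences, the lower limit of the infima over $N'_r$ is at most $\kappa$. So \eqref{wh} and bounded convergence show that the means of $(m+\kappa-u)^{\eps_0}$ and $(v-m'+\kappa)^{\eps_0}$ over $N''_r$ are at most $(2C\kappa)^{\eps_0}$. Put $C':=2C3^{1/\eps_0}$. By Chebyshev's inequality, each of the sets $\{m-u>C'\kappa\}$ and $\{v-m'>C'\kappa\}$ fills at most a third of $N''_r$. At a point of $N_r''$ outside both, $u-v\geq m-m'-2C'\kappa$. Now let $\kappa\to0$.
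\end{proof}

Let $\varphi$ be a bounded function on $\partial Q$. Its \emph{upper class} consists of the supersolutions $v$ in $Q$, bounded below, such that $\liminf_{Q\ni x\to y}v(x)\geq\varphi(y)$ for every $y\in\partial Q$. Its \emph{lower class} consists of the subsolutions $u$, bounded above, such that $\limsup_{Q\ni x\to y}u(x)\leq\varphi(y)$ for every $y\in\partial Q$. The full topological boundary is used in case (P) too. The Perron solutions $\overline H_Q\varphi$ and $\underline H_Q\varphi$ are the infimum of the upper class and the supremum of the lower class. By comparison, $\underline H_Q\varphi\leq\overline H_Q\varphi$. If they are equal, $\varphi$ is called \emph{resolutive} and we write $H_Q\varphi$.

\section{The Dirichlet problem in arbitrary open sets}
Obstacle problems are a known tool for resolutivity, see \cite{Kil}. We use two obstacles at once. Fix $\Phi\in C^\infty(\R^N)$, and a function $\rho\in C^\infty(\R^N)$ which is positive in $Q$ and zero elsewhere. The following lemma is proved in the Appendix.

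\begin{lemma}\label{obstacle}
There are uniformly bounded functions $U_{jk}\in C(\cO)$, $j,k\geq1$, nonincreasing in $j$ and nondecreasing in $k$, such that:
\begin{itemize}
\item[(1)] $\Phi-j\rho\leq U_{jk}\leq\Phi+k\rho$;
\item[(2)] $F[U_{jk}]\geq0$ in $\{U_{jk}>\Phi-j\rho\}$, and $F[U_{jk}]\leq0$ in $\{U_{jk}<\Phi+k\rho\}$;
\item[(3)] $-L_j\leq F[U_{jk}]\leq L_k$ in $Q$, for some constants $L_1,L_2,\dots$
\end{itemize}
\end{lemma}

Resolutivity amounts to exchanging the limits in $j$ and $k$. The next proposition justifies the exchange and is the heart of the paper. Nothing is assumed in it about the boundary values of the limits.

\begin{proposition}\label{key}
Let $u_k,v_k\in C(\cO)$ be uniformly bounded. Suppose that:
\begin{itemize}
\item[(1)] $u_k\leq\Phi\leq v_k$ in $\cO\setminus Q$;
\item[(2)] $F[u_k]\geq0$ in $\{u_k>\Phi\}$, and $F[v_k]\leq0$ in $\{v_k<\Phi\}$;
\item[(3)] locally uniformly in $Q$, $u_k$ converges to a subsolution $u$ and $v_k$ converges to a supersolution $v$.
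\end{itemize}
Then $u\leq v$ in $Q$.
\end{proposition}
\begin{proof}
Suppose not. After adding $\theta q$ to $u_k$ and $u$, with $\theta>0$ small, we may assume that
\[
F[u_k]\geq\theta\ \text{ in }\{u_k>\Phi\},\qquad F[u]\geq\theta\ \text{ in }Q,\qquad\delta:=\sup_Q(u-v)>0.
\]
By Lemma \ref{nomax},
\begin{equation}\label{inside}
u-v<\delta\qquad\text{at every point of }Q.
\end{equation}
We reach a contradiction in three steps.

{\it 1 The two excess functions.} Put $\overline u:={\limsup}^*(u_k\vee\Phi)$ and $\underline v:={\liminf}_*(v_k\wedge\Phi)$, and define
\[
e^+:=\overline u-\Phi,\qquad e^-:=\Phi-\underline v.
\]
These functions are nonnegative and upper semicontinuous in $\cO$. In $Q$ they equal $(u-\Phi)^+$ and $(\Phi-v)^+$. We claim that
\begin{equation}\label{excess}
e^++e^-\leq\max\{\delta,e^+,e^-\}\qquad\text{in }\cO.
\end{equation}
This is clear in $Q$, because $e^++e^-=u-v$ at the points of $Q$ where both terms are positive.

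By (2) and the smoothness of $\Phi$, there is $L$ such that $F[u_k\vee\Phi]\geq-L$ and $F[v_k\wedge\Phi]\leq L$ in the whole of $\cO$. By (1) and (3), both sequences converge at every point of $\cO$. The difference of their limits is $e^++e^-$ in $Q$ and $0$ outside $Q$. So Lemma \ref{hartogs} gives
\[
(e^++e^-)(y)\leq\sup_D\max\{\delta,e^+,e^-\}
\]
for every open neighborhood $D\subset\cO$ of $y$. Shrinking $D$ and using upper semicontinuity, we obtain \eqref{excess}.

{\it 2 Separation on the boundary.} The sets
\[
E^\pm:=\{y\in\partial Q:e^\pm(y)\geq\delta\}
\]
are compact, and by \eqref{excess} they are disjoint. We claim that
\begin{equation}\label{between}
e^++e^-<\delta\qquad\text{on }\partial Q\setminus(E^+\cup E^-).
\end{equation}
Let $y$ be a point of this set. In a full neighborhood of $y$ we have $e^\pm<\delta$, hence $\overline u-\underline v=e^++e^-\leq\delta$ by \eqref{excess}. If equality holds at $y$, then $\overline u-\underline v$ has a positive local maximum at $y$, and $\overline u(y)>\Phi(y)>\underline v(y)$.

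On the other hand, $F[\overline u]\geq\theta$ at every $x\in\cO$ with $\overline u(x)>\Phi(x)$. Indeed, suppose that $\overline u-\psi$ has a strict local maximum at $x$. Along a subsequence, $u_k\vee\Phi-\psi$ has local maxima at points $x_k\to x$ with $(u_k\vee\Phi)(x_k)\to\overline u(x)$. For large $k$, the point $x_k$ lies in the open set $\{u_k>\Phi\}$, and we pass to the limit in $F[u_k]\geq\theta$. In the same way, $F[\underline v]\leq0$ wherever $\underline v<\Phi$. Lemma \ref{nomax} now excludes the local maximum, and \eqref{between} follows.

{\it 3 Two one-sided comparisons.} Choose an open set $D\supset E^+$ with $\overline D\cap E^-=\emptyset$. The compact sets $K^+:=\overline Q\cap\overline D$ and $K^-:=\overline Q\setminus D$ cover $\overline Q$. Each $K^\pm$ is a neighborhood of $E^\pm$ relative to $\overline Q$ and does not meet $E^\mp$. The supremum of $u-v$ equals $\delta$ on $Q\cap K^+$ or on $Q\cap K^-$.

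Consider the first case. Let $v_*$ be the lower semicontinuous envelope of $v$ on $\overline Q$, so that $v_*\geq\Phi-e^-$. Let $x_k$ maximize $u_k-v_*$ over $K^+$, with maximum $m_k$. Then $\liminf m_k\geq\delta$. Along a subsequence, $x_k\to y\in K^+$. By (3) and \eqref{inside}, $y\in\partial Q$. As $y\notin E^-$,
\begin{equation}\label{above}
\liminf_{k\to\infty}(u_k-\Phi)(x_k)\geq\liminf_{k\to\infty}\big(m_k-e^-(x_k)\big)\geq\delta-e^-(y)>0.
\end{equation}
Thus $e^+(y)+e^-(y)\geq\delta$, and \eqref{between} forces $y\in E^+$. By \eqref{above}, $u_k(x_k)>\Phi(x_k)$ for large $k$, so $x_k\in Q$ by (1). Since $K^+$ is a relative neighborhood of $y$, the function $u_k-v$ has a positive local maximum at $x_k$. But $F[u_k]\geq\theta$ and $F[v]\leq0$ near $x_k$. This contradicts Lemma \ref{nomax}.

In the second case we maximize $u^*-v_k$ over $K^-$, where $u^*\leq\Phi+e^+$ is the upper semicontinuous envelope of $u$. As before, a subsequence of maximum points $x_k$ converges to some $y\in\partial Q\setminus E^+$, and
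\[
\liminf_{k\to\infty}(\Phi-v_k)(x_k)\geq\delta-e^+(y)>0.
\]
Hence $y\in E^-$ by \eqref{between}. For large $k$, the function $u-v_k$ then has a positive local maximum at a point of $\{v_k<\Phi\}\subset Q$. This again contradicts Lemma \ref{nomax}.
\end{proof}

We come to the main result.

\begin{theorem}\label{main}
Assume {\rm(E)} or {\rm(P)}, and {\rm(C)}. Let $Q$ be any open set with $\overline Q\subset\cO$, and let $\varphi\in C(\partial Q)$.
\begin{itemize}
\item[(1)] $\varphi$ is resolutive, and $H_Q\varphi$ is a bounded continuous viscosity solution of \eqref{pde} in $Q$.
\item[(2)] For each compact $K\subset Q$ and $\eps>0$, there are bounded continuous functions $u$ in the lower class and $v$ in the upper class with $v-u\leq\eps$ on $K$.
\item[(3)] Let $\Psi\in C(\overline Q)$ extend $\varphi$. Let $Q_k\subset Q$ be open sets such that each compact subset of $Q$ lies in $Q_k$ for all large $k$. Then $H_{Q_k}\Psi\to H_Q\varphi$ locally uniformly in $Q$.
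\end{itemize}
\end{theorem}
\begin{proof}
{\it 1 Smooth data.} Let $\varphi=\Phi|_{\partial Q}$ with $\Phi$ smooth. In $Q$, define the monotone limits
\[
V_j:=\lim_{k\to\infty}U_{jk},\qquad W_k:=\lim_{j\to\infty}U_{jk},\qquad V:=\lim_{j\to\infty}V_j,\qquad W:=\lim_{k\to\infty}W_k.
\]
Let $D\Subset Q$ be open. The $U_{jk}$ are uniformly bounded and $\inf_D\rho>0$. So there is $n_D$ such that, in $D$, we have $F[U_{jk}]\geq0$ for $j\geq n_D$ and $F[U_{jk}]\leq0$ for $k\geq n_D$. By Lemmas \ref{obstacle}(3) and \ref{hartogs}, the limits defining $V_j$ and $W_k$ are locally uniform.

Hence $V_j$ is a continuous supersolution with $V_j\geq\Phi-j\rho$, and it belongs to the upper class. Likewise, $W_k$ is a continuous member of the lower class. Both solve \eqref{pde} in $D$ when $j,k\geq n_D$. By Lemma \ref{hartogs} again, $V_j\to V$ and $W_k\to W$ locally uniformly. So $V$ and $W$ are continuous solutions, and
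\[
W\leq\underline H_Q\varphi\leq\overline H_Q\varphi\leq V.
\]
By a diagonal choice, there are indices $k_i,j_i$ such that $u_i:=U_{ik_i}\to V$ and $v_i:=U_{j_ii}\to W$ locally uniformly in $Q$. By Lemma \ref{obstacle}, these sequences satisfy the hypotheses of Proposition \ref{key}. Therefore $V\leq W$, which proves (1) and (2).

{\it 2 Continuous data.} Choose a smooth $\Phi$ with $|\varphi-\Phi|\leq\eps$ on $\partial Q$. Then $V_j+\eps$ and $W_k-\eps$ belong to the upper and lower classes of $\varphi$. As $\eps$ is arbitrary, $\varphi$ is resolutive and (2) holds. Moreover, $H_Q\varphi$ is a uniform limit of continuous solutions, so it is one itself.

{\it 3 Exhaustions.} Take $u,v$ as in (2). There is a compact $K'\subset Q$ such that $u-\eps\leq\Psi\leq v+\eps$ in $Q\setminus K'$. Once $Q_k\supset K\cup K'$, the functions $u-\eps$ and $v+\eps$ belong to the lower and upper classes of $\Psi$ in $Q_k$. Hence $|H_{Q_k}\Psi-H_Q\varphi|\leq2\eps$ on $K$.
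\end{proof}

\begin{remark}\upshape
Condition (C) is necessary for (1). Indeed, if $u\leq v$ on $\partial U$ as in (C), there is a continuous $\varphi$ between them, and then $u\leq\underline H_U\varphi=\overline H_U\varphi\leq v$. Note also that a solution in $C(\overline Q)$ with boundary values $\varphi$, if there is one, lies in both classes and so equals $H_Q\varphi$.
\end{remark}

\begin{remark}\upshape
Uniform ellipticity entered only through Lemmas \ref{q} and \ref{hartogs}. The theorem therefore holds for every continuous degenerate elliptic $F$ which is nonincreasing in $r$, is Lipschitz in $(p,A)$, and satisfies (C) and the conclusions of these two lemmas.
\end{remark}

\section{Application to probabilistic representations}
We treat games first, since a $G$-SDE leads to a game with one player. Let $\mathcal A,\mathcal B$ be compact metric spaces and $W$ a Brownian motion. Consider
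\begin{equation}\label{sde}
dX_t=\bar b(X_t,\alpha_t,\beta_t)dt+\bar\sigma(X_t,\alpha_t,\beta_t)dW_t,\qquad X_0=x\in Q.
\end{equation}
The player choosing $\alpha_t\in\mathcal A$ maximizes, and the player choosing $\beta_t\in\mathcal B$ minimizes, the payoff
\[
J:=E\Big[\varphi(X_\tau)-\int_0^\tau f(X_t,\alpha_t,\beta_t)dt\Big],
\]
where $\tau$ is the exit time from $Q$. The functions $\bar b,\bar\sigma,f$ are continuous, and $\bar b,\bar\sigma$ are Lipschitz in $x$ uniformly in the controls. We assume one of two forms of nondegeneracy. Either $\bar\sigma\bar\sigma^T$ is positive definite for $x\in\overline Q$, or the first coordinate is time ($dX^1_t=dt$) and the diffusion matrix of the other coordinates is positive definite for $x\in\overline Q$. Set
\[
L^{\alpha\beta}\psi:=\tfrac12\langle\bar\sigma\bar\sigma^T,D^2\psi\rangle+\langle\bar b,D\psi\rangle,\qquad F[\psi]:=\max_\alpha\min_\beta\big(L^{\alpha\beta}\psi-f\big).
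\]
Then (E) or (P) holds in a neighborhood $\cO$ of $\overline Q$. Condition (C) follows from Lemma \ref{q} and \cite[Theorem 3.3, Example 3.6 and Section 5.C]{CIL}. Krylov's estimate \cite[Chapter 2]{Kr1} states that
\begin{equation}\label{krylov}
E\int_0^\tau|g(X_t)|dt\leq C\|g\|_{L^N(Q)}\qquad\text{for all Borel }g.
\end{equation}
It holds for every It\^o process whose coefficients have the same bounds and nondegeneracy, with a common $C$. In particular, $E[\tau]$ is uniformly bounded.

An \emph{elementary strategy} (compare S\^irbu \cite{Si}) is a non-anticipating Borel rule which assigns to each state path a piecewise constant control, with finitely many switches on $[0,T]$ for each $T<\tau$. Against a progressively measurable control, or against another elementary strategy, \eqref{sde} is solved up to $\tau$ from one switch to the next.

We extract strategies from semiconvex subsolutions, following an idea of \'Swi\c ech \cite{Sw}. The gluing in the next lemma is that of Richberg \cite{Ri}.

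\begin{lemma}\label{smooth}
Let $u$ be a bounded continuous subsolution in $Q$ and let $\eps>0$. There is a locally semiconvex $\tilde u$ in $Q$ with $|\tilde u-u|\leq\eps$ and $F(x,D\tilde u,D^2\tilde u)\geq0$ almost everywhere.
\end{lemma}
\begin{proof}
Let $u_0:=u+\theta q$, where $\theta>0$ and $\theta|q|\leq\eps/2$. Consider the semiconvex functions
\[
u^\kappa(x):=\sup_{y\in Q}\Big(u_0(y)-\frac{|y-x|^2}{2\kappa}\Big).
\]
Let $U\Subset Q$ be a ball. For $x\in U$ and $\kappa$ small, the supremum is attained at some $y\in Q$. As $\kappa\to0$, we have $u^\kappa\downarrow u_0$ and $|y-x|^2/\kappa\to0$, uniformly in $U$.

Suppose that $u^\kappa$ is twice differentiable at $x$. Put $p:=Du^\kappa(x)=(y-x)/\kappa$ and $Y:=D^2u^\kappa(x)+\eta I$ with $\eta>0$. As $Y>-I/\kappa$, the formula
\[
\langle A\xi,\xi\rangle:=\min_\zeta\big(\langle Y\zeta,\zeta\rangle+|\xi-\zeta|^2/\kappa\big)
\]
defines a symmetric matrix $A$, and the minimizer $\zeta$ is linear in $\xi$. For small $\xi$ and this $\zeta$,
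\[
u_0(y+\xi)\leq u^\kappa(x+\zeta)+\frac{|y+\xi-x-\zeta|^2}{2\kappa}\leq u_0(y)+\langle p,\xi\rangle+\tfrac12\langle A\xi,\xi\rangle.
\]
Hence $F(y,p,A)\geq\theta$. In the definition of $A$, take for $\xi$ and $\zeta$ corresponding columns of $\bar\sigma$ at $y$ and at $x$. This gives
\[
F(x,p,Y)\geq\theta-C|y-x|^2/\kappa-\omega(|y-x|),
\]
where $\omega$ is a modulus of continuity of $f$. Letting $\eta\to0$, we find that $F[u^\kappa]\geq\theta/2$ almost everywhere in $U$ for small $\kappa$.

Now take a locally finite family of balls $U_i\Subset Q$ and functions $\chi_i\in C_c^\infty(U_i;[0,1])$ such that the sets $\{\chi_i=1\}$ cover $Q$. Choose $\eps_i\in(0,\eps/4)$ so small that adding $2\eps_i\chi_i$ changes $F$ by at most $\theta/2$. Then choose $\kappa_i$ as above for $U_i$, with $u^{\kappa_i}-u_0<\eps_i$ in $U_i$. The function $u_i:=u^{\kappa_i}+\eps_i(2\chi_i-1)$ is below $u_0$ where $\chi_i=0$ and above $u_0$ where $\chi_i=1$. So $\tilde u(x):=\max\{u_i(x):x\in U_i\}$ is locally a finite maximum of semiconvex functions, and $|\tilde u-u|\leq\eps$. At each point $\tilde u$ touches some $u_i$ from above. Hence $F[\tilde u]\geq0$ almost everywhere.
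\end{proof}

\begin{proposition}\label{strategy}
Let $\varphi\in C(\partial Q)$, $x\in Q$ and $\eps>0$. The maximizer has an elementary strategy such that $J\geq H_Q\varphi(x)-\eps$ against every control and every elementary strategy of the minimizer.
\end{proposition}
\begin{proof}
By Theorem \ref{main}(2) and Lemma \ref{smooth}, after subtracting a small constant, there is a bounded locally semiconvex $u$ with
\[
F[u]\geq0\ \text{ a.e.},\qquad\limsup u\leq\varphi\ \text{ on }\partial Q,\qquad u(x)\geq H_Q\varphi(x)-\eps/2.
\]
Let $Q_1\Subset Q_2\Subset\cdots$ exhaust $Q$, with $x\in Q_1$. Let $\tau_m$ be the exit time from $Q_m$, and $\tau_0:=0$.

On $Q_m$, the mollifications of $u$ have bounded gradients and Hessians bounded below. These converge almost everywhere to $Du$ and to the Alexandrov Hessian $D^2u$. By It\^o's formula, \eqref{krylov} and Fatou's lemma, for any controls,
\begin{equation}\label{ito}
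E[u(X_{\tau_m})]\geq u(x)+E\int_0^{\tau_m}L^{\alpha_t\beta_t}u(X_t)dt.
\end{equation}

Let $g(z,\alpha)$ be the negative part of $\min_\beta(L^{\alpha\beta}u-f)(z)$. It is bounded on $Q_m\times\mathcal A$ by some $C_m$. For almost every $z$, it is continuous in $\alpha$ and has minimum $0$. Let $(\alpha^i)$ be dense in $\mathcal A$ and let $\eta_m>0$. The sets $\{g(\cdot,\alpha^i)<\eta_m\}$ cover almost all of $Q_m$. So there are finitely many disjoint compact sets $K_{mi}\subset Q_m\cap\{g(\cdot,\alpha^i)<\eta_m\}$ whose union $K_m$ satisfies $|Q_m\setminus K_m|<\eta_m$. Choose $r_m>0$ such that their closed $r_m$-neighborhoods are disjoint. Let $\alpha_m(z):=\alpha^i$ on the neighborhood of $K_{mi}$, and $\alpha_m(z):=\alpha^1$ elsewhere.

During $[\tau_{m-1},\tau_m)$ the maximizer acts as follows. The control is reset to $\alpha_m(X_t)$ at time $\tau_{m-1}$, and again whenever $X$ has moved a distance $r_m$ since the last reset. This is an elementary strategy, and on that interval
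\[
g(X_t,\alpha_t)\leq\eta_m+C_mI_{Q_m\setminus K_m}(X_t).
\]
By \eqref{krylov}, we can choose $\eta_m$ so that the expected integral of the right side over $[0,\tau]$ is at most $2^{-m-1}\eps$. Then \eqref{ito} gives
\[
E\Big[u(X_{\tau_m})-\int_0^{\tau_m}f\,dt\Big]\geq u(x)-\eps/2\qquad\text{for all }m.
\]
Finally, $\tau_m\uparrow\tau$ and $\limsup_mu(X_{\tau_m})\leq\varphi(X_\tau)$. Fatou's lemma completes the proof.
\end{proof}

\begin{theorem}\label{game}
Assume Isaacs' condition, that the maximum and the minimum in $F$ commute. Then, for every bounded open set $Q$ and every $\varphi\in C(\partial Q)$,
\[
\sup\inf J=\inf\sup J=H_Q\varphi(x),\qquad x\in Q,
\]
where the two players use elementary strategies.
\end{theorem}
\begin{proof}
Proposition \ref{strategy} gives $\sup\inf J\geq H_Q\varphi(x)$. Now exchange the players and replace $(\varphi,f)$ by $(-\varphi,-f)$. By Isaacs' condition, the new operator is $\psi\mapsto-F[-\psi]$, and the new solution is $-H_Q\varphi$. So the same proposition gives $\inf\sup J\leq H_Q\varphi(x)$.
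\end{proof}

We turn to the setting of \cite{LPW}. Let $\Theta\subset\R^{d\times d}\times\R^d$ be compact, with $\gamma\gamma^T$ positive definite for $(\gamma,\mu)\in\Theta$, and let
\[
G(A,p):=\max_{(\gamma,\mu)\in\Theta}\big(\tfrac12\langle A,\gamma\gamma^T\rangle+\langle p,\mu\rangle\big).
\]
Let $\cP_0$ be the set of laws of $\int_0^\cdot\gamma_tdW_t+\int_0^\cdot\mu_tdt$ for adapted $\Theta$-valued $(\gamma,\mu)$. Its weak closure $\cP$ is compact, and $\E:=\sup_{P\in\cP}E_P$. The canonical process $B$ is a generalized $G$-Brownian motion.

It is shown in \cite[Section 3]{LPW} that under each $P\in\cP$ the process $B$ is a semimartingale with drift $\mu_tdt$ and $d\langle B\rangle_t=a_tdt$. It is also shown there that $\frac12\langle A,\langle B\rangle_t\rangle+\langle p,B_t\rangle-G(A,p)t$ is a $G$-martingale, hence a $P$-supermartingale. Consequently, $dt\otimes P$-almost everywhere,
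\begin{equation}\label{char}
(a_t,\mu_t)\ \text{ lies in the convex hull of }\{(\gamma\gamma^T,\mu):(\gamma,\mu)\in\Theta\}.
\end{equation}
For Lipschitz $b$, $h_{ij}=h_{ji}$ and $\sigma$, let $X^x$ solve the $G$-SDE
\[
dX_t^x=b(X^x_t)dt+\sum_{i,j=1}^dh_{ij}(X^x_t)d\langle B^i,B^j\rangle_t+\sigma(X^x_t)dB_t,\qquad X_0^x=x.
\]

\begin{theorem}\label{Grep}
Let $Q$ be any bounded open set. Assume that $\sigma\sigma^T$ is positive definite on $\overline Q$, or that the first coordinate is time and the corresponding matrix for the other coordinates is positive definite on $\overline Q$. Let $\varphi\in C(\partial Q)$ and $f\in C(\overline Q)$. Then the function \eqref{rep} equals both Perron solutions in $Q$, with data $\varphi$, of
\begin{equation}\label{Gpde}
G\big(\sigma^TD^2u\,\sigma+2(\langle Du,h_{ij}\rangle)_{i,j},\,\sigma^TDu\big)+\langle b,Du\rangle=f.
\end{equation}
\end{theorem}
\begin{proof}
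Extend $f$ continuously. Take $\mathcal A=\Theta$, let $\mathcal B$ be a point, and put
\[
\bar\sigma:=\sigma\gamma,\qquad\bar b:=b+\sum_{i,j}h_{ij}(\gamma\gamma^T)_{ij}+\sigma\mu.
\]
Then $F[u]=0$ is equation \eqref{Gpde}. The strategy of Proposition \ref{strategy}, continued by a constant after $\tau$, defines an adapted control and hence a measure $P\in\cP_0$. By pathwise uniqueness, $X^x$ has under $P$ the law of the solution of \eqref{sde}. So \eqref{rep} is at least $H_Q\varphi(x)$.

For the reverse inequality, apply Lemma \ref{smooth} to the operator $-F[-\psi]$, which is of the same type. With Theorem \ref{main}(2), it gives a bounded locally semiconcave $v$ such that $F[v]\leq0$ almost everywhere, $\liminf v\geq\varphi$ on $\partial Q$, and $v(x)\leq H_Q\varphi(x)+\eps$. Let $P\in\cP$. By \eqref{char}, $X^x$ is under $P$ an It\^o process whose generator is at each time a convex combination of the $L^\alpha$. The argument for \eqref{ito}, applied to $-v$, yields
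\[
E_P\Big[v(X^x_{\tau_m})-\int_0^{\tau_m}f(X_t^x)dt\Big]\leq v(x).
\]
Let $m\to\infty$ by Fatou's lemma, take the supremum over $P$, and let $\eps\to0$.
\end{proof}

Under the exterior ball condition, the random variable in \eqref{rep} is quasi-continuous and the supremum over $\cP$ is attained \cite{LPW}. Both properties can fail in Theorem \ref{Grep}.

\begin{example}\label{ex}\upshape
In the plane, let $G(A)=\frac12(\operatorname{tr}A+\lambda_{\max}(A))$, which corresponds to $\gamma\gamma^T=I+ee^T$ with $|e|=1$, and $\mu=0$. Take $X^x=x+B$, $Q=\{0<|x|<1\}$ and $f=14|x|^2$. Let $\varphi=1$ on the unit circle and $\varphi(0)=-1$. The solution $|x|^4$ belongs to the upper class. A direct computation shows that $|x|^4+\eps\log|x|+\sqrt\eps(|x|^2-1)$ belongs to the lower class. So $H_Q\varphi=|x|^4$.

By It\^o's formula and \eqref{char}, a maximizing $P$ would satisfy both $P(X_\tau=0)=0$ and $a_t=I+X_tX_t^T/|X_t|^2$ before $\tau$. The second condition makes $|X|/\sqrt2$ a Bessel process of dimension $3/2$ up to $\tau$, which contradicts the first. So there is no maximizer. As the random variable in \eqref{rep} is uniformly integrable and $\cP$ is weakly compact, it has no quasi-continuous version, see \cite{DHP}.
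\end{example}

\section{Semicontinuous boundary data}
For the linear heat equation all bounded Borel data are resolutive \cite{Doob}. We now show that an arbitrarily small volatility uncertainty destroys this property. Let $d=1$ and $G(a)=\frac12(\overline\sigma^2a^+-\underline\sigma^2a^-)$ with $0<\underline\sigma<\overline\sigma$. We consider $\partial_tu+G(u_{yy})=0$, whose process is time together with $G$-Brownian motion.

\begin{theorem}\label{counter}
There are a bounded open set $Q\subset\R^2$ and an upper semicontinuous $\varphi:\partial Q\to[0,1]$ such that $\underline H_Q\varphi\neq\overline H_Q\varphi$.
\end{theorem}

We work with martingales $Y_t=\int_{-1}^t\sigma_sdW_s$, $t\in[-1,1]$, where $\sigma_s\in[\underline\sigma,\overline\sigma]$ is adapted. Let $Y^0$ be the one with $\sigma\equiv\overline\sigma$. We call $Y$ an \emph{$\eta$-perturbation} if $\sigma=\overline\sigma$ outside $[-\eta,-\eta']$ for some constant $\eta'\in(0,\eta)$. In that case $E\sup_t|Y_t-Y^0_t|^2\leq4\overline\sigma^2\eta$, and the variables $Y_t$, $t\in[0,1]$, have densities with a common bound.

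The next lemma is a simple form of the singularity of transition laws found by Fabes and Kenig \cite{FK}.

\begin{lemma}\label{sing}
There is $p>0$ such that, for all $R,\eps>0$ and $\eta\in(0,1)$, there exist an $\eta$-perturbation $Y$ and an open set $O\subset\R$ with $P(Y_0\in O)\geq p$ and $|O\cap(-R,R)|<\eps$.
\end{lemma}
\begin{proof}
Let $a(y):=\frac12(\overline\sigma^2+\underline\sigma^2)-\frac12(\overline\sigma^2-\underline\sigma^2)\cos y$. Modulo $2\pi$, the diffusion $dZ=\sqrt{a(Z)}\,dW$ is uniformly ergodic, with invariant density proportional to $1/a$. Since $\int_0^{2\pi}a(y)^{-1}\cos y\,dy>0$, there are $T,p>0$ such that $E[\cos Z_T]\geq3p$ from every starting point.

For positive integers $n_0,M$ and $l\geq2$, put $n_m:=n_0l^m$ and $t_m:=-T\sum_{i>m}n_i^{-2}$. Take $n_0$ so large that $t_0>-\eta$. Let $\sigma_t^2:=a(n_mY_t)$ on $[t_{m-1},t_m)$ for $1\leq m\leq M$, and $\sigma_t:=\overline\sigma$ at all other times. By scaling, $E[\cos(n_mY_{t_m})]\geq3p$. If $l$ is large, then also
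\[
E[n_m|Y_0-Y_{t_m}|]\leq\overline\sigma\sqrt{T/(l^2-1)}\leq p.
\]
So $S(y):=M^{-1}\sum_{m=1}^M\cos(n_my)$ satisfies $E[S(Y_0)]\geq2p$. As $S\leq1$, the set $O:=\{S>p\}$ has $P(Y_0\in O)\geq p$. The mean of $S^2$ over a period is $1/(2M)$, so $|O\cap(-R,R)|<\eps$ for $M$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
{\it 1 A barrier and the constants.} For $0\leq t\leq1$, let $\xi:=(1-\frac34t-y^2)^+$ and $\zeta:=e^{\mu(t-1)}\xi^3$. Since $y^2\geq\frac14-\xi$, we have for $\mu$ large and all $a\in[\underline\sigma^2,\overline\sigma^2]$,
\[
\partial_t\zeta+\tfrac a2\zeta_{yy}\geq e^{\mu(t-1)}\xi\big(\mu\xi^2-(\tfrac94+15a)\xi+3a\big)\geq0.
\]
Thus $1-\zeta$ is a nonnegative supersolution. It equals $1$ for $t=1$, $|y|\geq\frac12$. It is at most $c:=1-e^{-\mu}(3/4)^3$ for $t=0$, $|y|\leq\frac12$.

Let $p_1$ be the probability that a centered normal variable of variance $\overline\sigma^2$ lies in $(1,2)$, and put $\eps:=(1-c)pp_1/32$. By Doob's inequality, we can fix $R$ such that $P(\sup_t|Y_t|\geq R)<\eps$ for all our martingales.

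{\it 2 The construction.} We choose inductively perturbations $Y^m$, numbers $1>\ell_1>\ell_2>\cdots$ tending to $0$, and sets $O_m$ with disjoint closures in $(-R,R)$. Each $O_m$ will be a finite union of intervals $(i\ell_m,(i+1)\ell_m)$ whose indices $i$ are congruent modulo $4$. We require that
\begin{align}
&P(Y^m_0\in O_m)\geq p/8&&(m\geq1),\label{c1}\\
&P\big(Y^m_0\in\overline O_j\ \text{ or }\ Y^m_{\ell_j^2}\in\overline O_j\big)<2^{-j}\eps&&(m\geq0,\ j\geq1,\ j\neq m).\label{c2}
\end{align}

Suppose that the first $m-1$ stages are done. The events in \eqref{c2} are closed in path space, and \eqref{c2} holds for $Y^0$. So for $\eta$ small, it holds for all $j<m$ and every $\eta$-perturbation. Take $Y^m$ and $O$ from Lemma \ref{sing} with this $\eta$. The densities of $Y_t^0,\dots,Y_t^{m-1}$, $t\in[0,1]$, are bounded. We can therefore make $|O\cap(-R,R)|$ so small that \eqref{c2} holds for these processes and $j=m$, for any $\ell_m<1$ and any $\overline O_m\subset O\cap(-R,R)$.

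The open set $O':=(O\cap(-R,R))\setminus\bigcup_{j<m}\overline O_j$ satisfies $P(Y^m_0\in O')\geq p-2\eps>p/2$. For $\ell_m$ small, the grid intervals with closure in $O'$ still carry probability greater than $p/2$. One of the four residue classes then gives $O_m$ with \eqref{c1}.

Now put $\Gamma:=[-R,R]\setminus\bigcup_mO_m$ and
\[
K_0:=\{0\}\times\Gamma,\qquad K_m:=\{\ell_m^2\}\times\overline O_m,\qquad Q:=\big((-2,1)\times(-R,R)\big)\setminus\bigcup_{m\geq0}K_m.
\]
The endpoints of the intervals of $O_m$ belong to $\Gamma$, so $K_m$ lies within distance $2\ell_m$ of $K_0$. Hence $Q$ is open, and $\partial Q$ consists of the sets $K_m$, $m\geq0$, and the boundary of the rectangle. Define $\varphi:=1$ on $\{1\}\times[-R,R]$, $\varphi:=c$ on $K_0$, and $\varphi:=0$ on the rest of $\partial Q$. This function is upper semicontinuous. Let $x_0:=(-1,0)$.

{\it 3 The upper solution.} Let $v$ be in the upper class. Its lower limits on $\partial Q$ form a lower semicontinuous majorant of $\varphi$. So $v$ is in the upper class of some continuous $\varphi'\geq\varphi$. By Theorem \ref{Grep}, $v(x_0)\geq E[\varphi'(\tau,Y^m_\tau)]$, where $\tau$ is the time at which $(t,Y^m_t)$ leaves $Q$.

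By \eqref{c2} and the choice of $R$, outside an event of probability $2\eps$ the exit occurs on $K_0$, on $K_m$, or at $t=1$. On $K_0\cup K_m$ we have $\varphi'\geq c-o(1)$ as $m\to\infty$, by continuity. The event
\[
\{Y^m_0\in O_m,\ \ \ell_m<Y^m_{\ell_m^2}-Y^m_0<2\ell_m\}
\]
has probability at least $pp_1/8$, and on it the path misses both $K_0$ and $K_m$. Letting $m\to\infty$, we obtain
\[
v(x_0)\geq c(1-2\eps)+(1-c)(pp_1/8-2\eps)=c+2\eps.
\]
Thus $\overline H_Q\varphi(x_0)\geq c+2\eps$.

{\it 4 The lower solution.} Let $u$ be in the lower class, so that $u\leq1$. Let $I$ be an interval of some $O_m$, with length $\ell$ and center $y_I$. For $\kappa>0$, comparison in $Q\cap\{0<t<\ell^2\}$ gives
\[
u(t,y)\leq1-\zeta\big(t/\ell^2,(y-y_I)/\ell\big)+\kappa/t.
\]
Indeed, $\varphi=0$ on $\partial Q\cap\{0<t\leq\ell^2\}$, and the right side exceeds $1$ on $Q\cap\{t=\ell^2\}$. Letting $\kappa\to0$ removes the last term.

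Let $y_0\in I$ and $\kappa>0$. For $r$ small, the box $[-r,r]\times[y_0-r,y_0+r]$ lies in $Q$, and by the last bound $u\leq c+\kappa$ on its part with $t>0$. For $0<s<r$, compare $u$ in $(-s,s)\times(y_0-r,y_0+r)$ with the supersolution
\[
c+\kappa+\frac{(y-y_0)^2+\overline\sigma^2(s-t)}{r^2}+\frac{\kappa s}{t+s}.
\]
This gives $u(0,y_0)\leq c+2\kappa+\overline\sigma^2s/r^2$. Letting $s\to0$ and then $\kappa\to0$, we get $u(0,y_0)\leq c$.

So the upper limit of $u$ is at most $c$ on the whole boundary of $(-2,0)\times(-R,R)$. By comparison, $u(x_0)\leq c$. Hence $\underline H_Q\varphi(x_0)\leq c<\overline H_Q\varphi(x_0)$.
\end{proof}

The example is parabolic. Whether semicontinuous data can fail to be resolutive in case (E) is not decided here.

\section*{Appendix: The proof of Lemma \ref{obstacle}}
Write $g^-:=\Phi-j\rho$ and $g^+:=\Phi+k\rho$. Consider in $Q$ the operator
\[
F_{jk}(x,r,p,A):=\min\big\{g^+(x)-r,\ \max\{F(x,r,p,A),\,g^-(x)-r\}\big\}.
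\]
It is continuous, degenerate elliptic and nonincreasing in $r$. Its subsolutions satisfy $u\leq g^+$, and $F[u]\geq0$ wherever $u>g^-$. Its supersolutions satisfy $v\geq g^-$, and $F[v]\leq0$ wherever $v<g^+$.

{\it 1 Comparison.} Let $u,v$ be such functions, semicontinuous on $\overline Q$, with $u\leq v$ on $\partial Q$. If $u>v$ somewhere, then for small $\theta>0$ the function $u+\theta q-v$ has a positive maximum at some $y\in Q$. There $g^-(y)\leq v(y)<u(y)\leq g^+(y)$. As $g^\pm$ are continuous, $u+\theta q$ and $v$ satisfy the hypotheses of Lemma \ref{nomax} at $y$ for small $\kappa$. This is a contradiction, so $u\leq v$.

{\it 2 Existence.} The function $g^-$ is a subsolution of $F_{jk}=0$, the function $g^+$ is a supersolution, and they agree on $\partial Q$. Ishii's version of Perron's method \cite[Theorem 4.1]{CIL} gives a solution $U_{jk}\in C(\overline Q)$ between them. We extend it by $\Phi$. Then (1) and (2) hold.

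{\it 3 The remaining properties.} The operator $F_{jk}$ is nonincreasing in $j$ and nondecreasing in $k$. By comparison, so is $U_{jk}$. Let $s:=\sup_{\cO}|F(\cdot,0,0,0)|$ and $M:=\sup_{\cO}|\Phi|$. By Lemma \ref{q}, $sq-M$ is a subsolution and $M-sq$ is a supersolution of every equation $F_{jk}=0$. This gives the uniform bound.

Finally, suppose that $\psi$ touches $U_{jk}$ from above at a point where $U_{jk}=g^-$. Then $\psi$ also touches $g^-$ from above, so $F[\psi]\geq F[g^-]$ there. The same argument applies to $g^+$ from below. Thus (3) holds with $L_i:=\max_\pm\sup_Q|F[\Phi\pm i\rho]|$. \ \rule{0.5em}{0.5em}

\end{document}
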